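\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caN}{\mathcal N}
\newcommand{\caS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title[Self-averaging without graphs]{Self-averaging for the weakly disordered lattice Schr\"odinger equation without graph expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson model on $\bbZ^3$ with a weak Gaussian potential, on kinetic scales of space and time. Butz proved that for arbitrary $\ell^2$-bounded initial states the fluctuations of the scaled Wigner transform vanish in every $L^r(\bbP)$, so that Chen's Boltzmann limit for the disorder average also holds in higher mean. We give a short proof of this theorem which uses no graph expansion. The Gaussian Poincar\'e inequality bounds the variance in terms of the time the particle spends at each site, and these times are controlled by one factorization of the resolvent. The exponent in the fluctuation bound improves from $1/90$ to $1/7$.
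\end{abstract}

\maketitle

\section{Introduction}
\noindent In Anderson's model \cite{anderson} of an electron in a crystal with impurities, the wave function evolves by $\phi_t=e^{-itH}\phi_0$, where
\begin{equation}
H=H_0+\lambda V,\qquad (H_0\psi)(x)=\frac12\sum_{|y-x|=1}\big(\psi(x)-\psi(y)\big)
\end{equation}
acts on $\ell^2(\bbZ^3)$. We take $V$ to be multiplication by independent standard Gaussian variables $\omega_x$, $x\in\bbZ^3$. For small $\lambda>0$, scattering becomes visible at times and distances of order $\lambda^{-2}$. Building on the graph expansion of Erd\H{o}s and Yau \cite{erdyau}, Chen \cite{chen_rs} showed that on these scales the expected Wigner transform of $\phi_t$ converges to the solution of a linear Boltzmann equation.

The Wigner transform is called \emph{self-averaging} if its fluctuations around the expectation vanish in this limit. This was proved by Chen \cite{chen_lp} under a condition on the singularities of $\widehat{\phi_0}$, and by Butz \cite{butz} for all $\ell^2$-bounded initial states. Both proofs expand the variance into graphs. The one in \cite{butz} requires a classification of all connected pairings, bounds on two- and three-resolvent integrals, and the estimate from \cite{chen_rs} for the remainder of the Duhamel series. We know of no other proof for general initial states.

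In this paper we prove Butz's theorem without any of these ingredients. Let $a(x)=\int_0^t|\phi_s(x)|^2\dd s$ be the time spent at the site $x$. The derivative of a bounded observable with respect to $\omega_x$ is controlled by $\lambda$ times occupation times of this kind. By the Poincar\'e inequality it therefore suffices to show, uniformly in the initial state, that $\|a\|_2$ is much smaller than $\lambda^{-1}$. Unitarity gives $\|a\|_1\le t\sim\lambda^{-2}$. So it is enough to show that $\|a\|_p$ is almost bounded for a single finite $p$. We do this for $p=7$, by means of a resolvent estimate at a distance slightly larger than $\lambda^2$ from the real axis.

The closest work in method is that of Black, Drogin and Hern\'andez \cite{bdh_tail,bdh_self}; see also \cite{hernandez}. In \cite{bdh_self} they combine the Poincar\'e inequality with $\ell^p\to\ell^q$ bounds to prove concentration of resolvent entries. They also relate such bounds to occupation times, and suggest that this should lead to concentration for the wave function. Their resolvent bounds are obtained through the Dyson series, a comparison of spectral projections, and oscillatory integral estimates at non-critical energies. We replace that route by placing the potential between two square roots of the free resolvent. This device goes back to Bourgain \cite{bourgain}, and it is remarked in \cite{bdh_tail} that the resulting operator can be estimated by the noncommutative Khintchine inequality. What we add is the reduction of self-averaging, at a fixed time and for arbitrary data, to a resolvent bound so weak that it can be proved in a few lines at all energies at once.

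\section{Main result}
\label{sec_main}
Let $\bbT^3=[0,1)^3$. In Fourier space $H_0$ is multiplication by $e(k)=3-\sum_{j=1}^3\cos2\pi k_j$, and its spectrum is $[0,6]$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\bbZ^3)$, $\|\cdot\|_{p\to q}$ for operator norms, and $\|\cdot\|=\|\cdot\|_{2\to2}$.

Set $\eta=\lambda^2$. The scaled Wigner transform of $\psi\in\ell^2(\bbZ^3)$ acts on Schwartz functions $J\in\caS(\bbR^3\times\bbT^3)$ by
\begin{equation}
\label{wigner}
\langle J,W^\eta[\psi]\rangle=\sum_{y,z\in\bbZ^3}\overline{\psi(y)}\,\psi(z)\int_{\bbT^3}\overline{J\big(\tfrac{\eta}{2}(y+z),v\big)}\,e^{2\pi iv\cdot(y-z)}\,\dd v .
\end{equation}
We consider $\phi^{(\eta)}_t=e^{-itH}\phi_0^{(\eta)}$ for deterministic initial states with
\begin{equation}
\label{bounded}
\sup_{\eta>0}\big\|\phi_0^{(\eta)}\big\|_2\le1 .
\end{equation}
To speak of a limiting equation, one assumes in addition that there is a bounded positive measure $\mu_0$ on $\bbR^3\times\bbT^3$ with
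\begin{equation}
\label{initial}
\lim_{\eta\to0}\big\langle J,W^\eta\big[\phi_0^{(\eta)}\big]\big\rangle=\langle J,\mu_0\rangle:=\int\overline J\,\dd\mu_0\qquad\text{for all }J\in\caS(\bbR^3\times\bbT^3).
\end{equation}
The limit of the expectation is then known. The following is \cite[Theorem 2.1]{chen_rs}, in the form for general initial states and Gaussian potentials recorded in \cite[Theorem 1]{butz}.

\begin{thm}[Chen]
\label{thm_mean}
Assume \eqref{bounded} and \eqref{initial}. For all $T>0$ and $J\in\caS(\bbR^3\times\bbT^3)$,
\[
\lim_{\eta\to0}\bbE\big\langle J,W^\eta\big[\phi^{(\eta)}_{T/\eta}\big]\big\rangle=\langle J,\mu_T\rangle,
\]
where $\mu_T$ is the weak solution, with initial value $\mu_0$, of
\[
\big(\partial_T+\sin(2\pi v)\cdot\nabla_X\big)\mu_T(X,v)=2\pi\int_{\bbT^3}\delta\big(e(u)-e(v)\big)\big(\mu_T(X,u)-\mu_T(X,v)\big)\,\dd u .
\]
Here the sine is taken componentwise.
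\end{thm}

Our subject is the deviation from the expectation. The next statement is the main theorem of \cite{butz}, where it is obtained with exponent $1/90$.

\begin{thm}
\label{thm_main}
Assume \eqref{bounded}. For all $T>0$ and $J\in\caS(\bbR^3\times\bbT^3)$ there is a constant $C(J,T)<\infty$ such that for all $r\ge1$ and $0<\lambda\le1/2$,
\begin{equation}
\label{fluct}
\bbE\Big|\big\langle J,W^\eta\big[\phi^{(\eta)}_{T/\eta}\big]\big\rangle-\bbE\big\langle J,W^\eta\big[\phi^{(\eta)}_{T/\eta}\big]\big\rangle\Big|^r\le C(J,T)^r\lambda^{1/7}.
\end{equation}
If \eqref{initial} holds as well, then, together with Theorem \ref{thm_mean}, this gives
\begin{equation}
\label{highermean}
\lim_{\lambda\to0}\bbE\Big|\big\langle J,W^\eta\big[\phi^{(\eta)}_{T/\eta}\big]\big\rangle-\langle J,\mu_T\rangle\Big|^r=0
\end{equation}
for all $r>0$, and hence convergence in probability.
\end{thm}

Section \ref{sec_dependence} bounds the gradient of the Wigner transform by occupation times, Section \ref{sec_resolvent} estimates these times, and Section \ref{sec_proof} concludes. Two standard estimates are proved in the appendices.

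As in \cite{butz}, Theorem \ref{thm_mean} is an input which serves to identify the limit in \eqref{highermean}. We do not reprove it, and it plays no part in the proof of \eqref{fluct}. Apart from elementary analysis, that proof quotes only the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{blm}: if $g$ is a standard Gaussian vector in $\bbR^n$ and $f:\bbR^n\to\bbR$ is continuously differentiable, then
\begin{equation}
\label{poincare}
\Var f(g)\le\bbE|\nabla f(g)|^2 .
\end{equation}

\section{Dependence on the potential}
\label{sec_dependence}
Fix $T$ and $J$. By treating real and imaginary parts separately, we may assume that $J$ is real. From now on $0<\lambda\le1/2$, $t=T/\eta$ and $\phi_0=\phi_0^{(\eta)}$. Constants $C$ depend only on $J$, $T$ and any indicated subscripts.

By \eqref{wigner}, $\langle J,W^\eta[\psi]\rangle=\langle\psi,A\psi\rangle$, where the Hermitian kernel $A(y,z)$ is the $v$-integral in that formula. Integration by parts in $v$ gives
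\[
|A(y,z)|\le C(1+\eta|y+z|)^{-1}(1+|y-z|)^{-5}.
\]
Since $|y|\le\eta^{-1}(1+\eta|y+z|)(1+|y-z|)$, Schur's test yields
\begin{equation}
\label{Abounds}
\|A\|\le C,\qquad\big\|\,|x|A\big\|\le C\lambda^{-2},
\end{equation}
where $|x|$ acts by multiplication. We will use nothing else about $A$.

\subsection{Cutoff}
Let $L=\lambda^{-16}$, $\Lambda=\{x\in\bbZ^3:|x|\le L\}$, $V^L=V1_\Lambda$ and $H^L=H_0+\lambda V^L$. The operator $H^L$ still acts on all of $\ell^2(\bbZ^3)$, but it is bounded and depends on finitely many $\omega_x$. Put
\[
F=\big\langle e^{-itH}\phi_0,Ae^{-itH}\phi_0\big\rangle,\qquad F_L=\big\langle e^{-itH^L}\phi_0,Ae^{-itH^L}\phi_0\big\rangle .
\]
Thus $F$ is the random variable in Theorem \ref{thm_main}. Because $A$ is localized in space, the cutoff is harmless wherever $\phi_0$ lives.

\begin{lma}
\label{lem_cutoff}
We have $\bbE|F-F_L|\le C\lambda$.
\end{lma}
\begin{proof}
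The variable $Y=\sup_{|x|>L}|\omega_x|/|x|$ satisfies $\bbE Y^4\le3\sum_{|x|>L}|x|^{-4}\le C/L$, so $\bbE Y\le C\lambda^4$.

The commutator of $\min(|x|,N)$ with $H^L$ equals its commutator with $H_0$ and has norm at most $3$. Its commutator with $e^{isH^L}$ therefore has norm at most $3|s|$. Letting $N\to\infty$ and using \eqref{Abounds}, we get
\[
\big\|\,|x|e^{isH^L}A\big\|\le\big\|\,|x|A\big\|+3s\|A\|\le C\lambda^{-2},\qquad0\le s\le t .
\]
In particular, $e^{isH^L}A$ maps into the domain of $H$ whenever $Y<\infty$. Since $A$ is self-adjoint, Duhamel's formula gives
\[
|F-F_L|\le2\big\|\big(e^{itH}-e^{itH^L}\big)A\big\|\le2\lambda\int_0^t\big\|(V-V^L)e^{isH^L}A\big\|\,\dd s\le C\lambda^{-3}Y .
\]
Taking expectations proves the lemma.
\end{proof}

\subsection{Gradient and occupation times}
For $f\in\ell^2(\bbZ^3)$ write $f_s=e^{-isH^L}f$, and define
\[
a_f(x)=\int_0^t|f_s(x)|^2\,\dd s,\qquad M_p=\sup_{\|f\|_2\le1}\|a_f\|_p .
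\]
By unitarity, $M_2\le M_1=t$. The function $F_L$ is smooth in $(\omega_x)_{x\in\Lambda}$, and $\nabla$ denotes the gradient in these variables.

\begin{lma}
\label{lem_gradient}
For every realization of the potential, $|\nabla F_L|\le2\lambda\|A\|M_2$.
\end{lma}
\begin{proof}
Let $f=\phi_0$ and $g=e^{itH^L}Af_t$, so that $\|f\|_2\le1$ and $\|g\|_2\le\|A\|$. With $\delta_x$ the unit vector at $x\in\Lambda$, Duhamel's formula gives $\partial_{\omega_x}f_t=-i\lambda\int_0^tf_s(x)\,e^{-i(t-s)H^L}\delta_x\,\dd s$. Hence
\[
\partial_{\omega_x}F_L=2\operatorname{Re}\langle Af_t,\partial_{\omega_x}f_t\rangle=2\lambda\operatorname{Im}\int_0^t\overline{g_s(x)}f_s(x)\,\dd s .
\]
By the Cauchy--Schwarz inequality, first in $s$ and then in $x$,
\[
|\nabla F_L|^2\le4\lambda^2\sum_xa_f(x)a_g(x)\le4\lambda^2\|a_f\|_2\|a_g\|_2\le4\lambda^2\|A\|^2M_2^2 .\qedhere
\]
\end{proof}

\section{Resolvent estimates}
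\label{sec_resolvent}
Let $R(z)=(H^L-z)^{-1}$, and fix
\begin{equation}
\label{fix_eps}
\eps=\lambda^{2-1/30}.
\end{equation}

\subsection{From the resolvent to occupation times}
The first step is deterministic. It is a version of Kato's smoothing argument \cite{kato}; compare also the introduction of \cite{bdh_self}.

\begin{lma}
\label{lem_smoothing}
For every realization of the potential,
\[
M_7\le(2\eps+\eps^2t)\sup_{E\in\bbR}\|R(E+i\eps)\|_{2\to14}^2 .
\]
\end{lma}
\begin{proof}
Let $\|f\|_2\le1$ and $\chi(s)=e^{-\eps\dist(s,[0,t])}$. The functions $u(s)=\chi(s)f_s$ and $w(s)=(\chi'(s)+\eps\chi(s))f_s$ satisfy $u'+iH^Lu+\eps u=w$ on $\bbR$. Their Fourier transforms in time, $\tilde u(E)=(2\pi)^{-1/2}\int e^{isE}u(s)\,\dd s$ and likewise $\tilde w$, are therefore related by $\tilde u(E)=-iR(E+i\eps)\tilde w(E)$.

Since $\chi=1$ on $[0,t]$, Plancherel's theorem gives $a_f(x)\le\int|\tilde u(E,x)|^2\dd E$. By Minkowski's inequality and Plancherel's theorem again,
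\[
\|a_f\|_7\le\int_\bbR\|\tilde u(E)\|_{14}^2\,\dd E\le\sup_E\|R(E+i\eps)\|_{2\to14}^2\int_\bbR|\chi'+\eps\chi|^2\,\dd s .
\]
The function $\chi'+\eps\chi$ equals $2\eps e^{\eps s}$ for $s<0$, $\eps$ for $0<s<t$, and $0$ for $s>t$. So the last integral is $2\eps+\eps^2t$.
\end{proof}

\subsection{The perturbed resolvent}
Define the positive, invertible Fourier multiplier
\[
S_E=\big(|H_0-E|+\eps\big)^{-1/2}.
\]
Clearly $\|S_E\|^2\le\eps^{-1}$. Lemma \ref{lem_free} in Appendix \ref{app_free} shows that, uniformly in $E$,
\begin{equation}
\label{Sbound}
\|S_E\|_{2\to14}^2=\|S_E\|_{14/13\to2}^2\le C|\log\eps| .
\end{equation}

\begin{lma}
\label{lem_resolvent}
There is an event $G$, with $\bbP(G^c)\le C_N\lambda^N$ for every $N$, on which
\[
\sup_{E\in\bbR}\|R(E+i\eps)\|_{2\to14}^2\le C\eps^{-1}|\log\eps| .
\]
\end{lma}
\begin{proof}
Let $\caN=\eps\bbZ\cap[0,6]$, and let $G$ be the event that
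\[
\lambda\|S_{E'}V^LS_{E'}\|\le1/6\qquad\text{for all }E'\in\caN .
\]

We first estimate its probability. Fix $E'\in\caN$ and write $S=S_{E'}$. Then $SV^LS=\sum_{x\in\Lambda}\omega_xP_x$ with $P_x=\langle S\delta_x,\cdot\,\rangle S\delta_x$. These operators live on the span of the vectors $S\delta_x$, which has dimension $|\Lambda|\le C\lambda^{-48}$. We have $P_x^2=\|S\delta_x\|_2^2P_x$ and $\sum_{x\in\Lambda}P_x\le S^2$, so \eqref{Sbound} gives
\[
\Big\|\sum_{x\in\Lambda}P_x^2\Big\|\le C|\log\eps|\,\|S\|^2\le C\eps^{-1}|\log\eps| .
\]
Apply the noncommutative Khintchine inequality (Lemma \ref{lem_nck}) and Markov's inequality, and sum over the at most $7\lambda^{-2}$ points of $\caN$. For every integer $p\ge1$ this yields
\[
\bbP(G^c)\le C_p\lambda^{-50}\big(\lambda^2\eps^{-1}|\log\eps|\big)^p=C_p\lambda^{-50}\big(\lambda^{1/30}|\log\eps|\big)^p ,
\]
which is at most $C_N\lambda^N$ for large enough $p$.

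Now suppose that $G$ occurs, and let $E\in\bbR$. Choose $E'\in\caN$ within distance $\eps$ of the point of $[0,6]$ nearest to $E$, and again write $S=S_{E'}$. For $u\in[0,6]$,
\[
|u-E'|+\eps\le|u-E|+2\eps\le3|u-E-i\eps| .
\]
Thus $S(H_0-E-i\eps)S$ has an inverse of norm at most $3$. Adding $\lambda SV^LS$, whose norm is at most $1/6$, we see that $B=S(H^L-E-i\eps)S$ has an inverse of norm at most $6$. Since
\[
R(E+i\eps)=SB^{-1}S ,
\]
we obtain $\|R(E+i\eps)\|_{2\to14}\le6\|S\|_{2\to14}\|S\|$. The claim follows from \eqref{Sbound}.
\end{proof}

\section{Proof of the main theorem}
\label{sec_proof}
On the event $G$, Lemmas \ref{lem_smoothing} and \ref{lem_resolvent} give
\[
M_7\le C(1+\eps t)|\log\eps|\le C\lambda^{-1/30}|\log\lambda| .
\]
As $\frac12=\frac5{12}+\frac7{12}\cdot\frac17$, H\"older's inequality gives $M_2\le M_1^{5/12}M_7^{7/12}$, and $M_1=T\lambda^{-2}$. Hence, by Lemma \ref{lem_gradient},
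\begin{equation}
\label{gradgood}
|\nabla F_L|\le C\lambda^{1-5/6-7/360}|\log\lambda|^{7/12}\le C\lambda^{1/7}\qquad\text{on }G,
\end{equation}
because $53/360>1/7$. On $G^c$ we still have $|\nabla F_L|\le2\lambda\|A\|t\le C\lambda^{-1}$. The Poincar\'e inequality \eqref{poincare} now yields
\[
\Var F_L\le C\lambda^{2/7}+C\lambda^{-2}\,\bbP(G^c)\le C\lambda^{2/7}.
\]
Together with Lemma \ref{lem_cutoff}, this gives
\[
\bbE|F-\bbE F|\le2\,\bbE|F-F_L|+(\Var F_L)^{1/2}\le C\lambda^{1/7}.
\]
Since $|F|\le\|A\|\le C$, it follows for all $r\ge1$ that
\[
\bbE|F-\bbE F|^r\le(2\|A\|)^{r-1}\,\bbE|F-\bbE F|\le C(J,T)^r\lambda^{1/7},
\]
which is \eqref{fluct}. Under \eqref{initial}, Theorem \ref{thm_mean} says that $\bbE F\to\langle J,\mu_T\rangle$. So \eqref{highermean} follows from the triangle inequality for $r\ge1$, and then from Jensen's inequality for $0<r<1$. This proves Theorem \ref{thm_main}.\qed

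\appendix
\section{Basic estimate for Gaussian sums}
The following is a form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{lpp}. We include the usual proof, as presented in \cite{vanhandel,hernandez}.

\begin{lma}
\label{lem_nck}
Let $P_1,\dots,P_n$ be Hermitian $D\times D$ matrices and $\sigma^2=\|\sum_jP_j^2\|$. Let $X=\sum_jg_jP_j$ with independent standard Gaussian $g_j$. Then for all integers $p\ge1$,
\[
\bbE\|X\|^{2p}\le\bbE\tr X^{2p}\le(2p-1)!!\,D\,\sigma^{2p}.
\]
\end{lma}
\begin{proof}
Put $m=2p-2$. Gaussian integration by parts gives
\[
\bbE\tr X^{2p}=\sum_j\bbE\big[g_j\tr(P_jX^{m+1})\big]=\sum_j\sum_{l=0}^m\bbE\tr\big(P_jX^lP_jX^{m-l}\big).
\]
In an orthonormal eigenbasis of $X$, with eigenvalues $\xi_a$, the weighted inequality of arithmetic and geometric means shows that
\[
\tr\big(P_jX^lP_jX^{m-l}\big)=\sum_{a,b}|(P_j)_{ab}|^2\xi_b^l\xi_a^{m-l}\le\sum_{a,b}|(P_j)_{ab}|^2\xi_a^m=\tr\big(P_j^2X^m\big).
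\]
Here we used that $m$ is even and that $|(P_j)_{ab}|$ is symmetric in $a,b$. Since $X^m\ge0$, we get $\bbE\tr X^{2p}\le(2p-1)\sigma^2\,\bbE\tr X^{2p-2}$. The lemma follows by induction on $p$.
\end{proof}

\section{Free resolvent estimate}
\label{app_free}
The free propagator is a product of three Bessel functions. Estimating its time integral through their $L^3$ norms is an approach of Korotyaev and M{\o}ller \cite{km}. For a recent study of uniform bounds on the free lattice resolvent, see \cite{ychen}. The crude bound below is all we need.

\begin{lma}
\label{lem_free}
There is an absolute constant $C$ such that \eqref{Sbound} holds for all $E\in\bbR$ and $0<\eps\le1/2$.
\end{lma}
\begin{proof}
The operator $e^{-isH_0}$ is convolution with $e^{-3is}\prod_{j=1}^3b_{x_j}(s)$, where
\[
b_n(s)=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}e^{i(n\theta+s\cos\theta)}\,\dd\theta .
\]
The modulus $|b_n(s)|$ is at most $1$ and is even in both $n$ and $s$. We first prove the classical bound
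\begin{equation}
\label{bessel}
|b_n(s)|\le C\big(s|s-n|\big)^{-1/4},\qquad n\ge0,\quad s>0,\quad s\ne n .
\end{equation}
For $h>0$, let $I$ be the set of $\theta$ where the derivative $n-s\sin\theta$ of the phase has modulus less than $h$. Its complement is a union of at most four intervals on which this derivative is monotone. By one integration by parts, these contribute at most $C/h$. To measure $I$, substitute $u=s\sin\theta$ and then $w=|u|$. Using $s^2-u^2\ge s(s-w)$ and $|w-n|\le|u-n|$, we find
\[
|I|=2\int_{|u|<s,\ |u-n|<h}\frac{\dd u}{\sqrt{s^2-u^2}}\le\frac4{\sqrt s}\int_{n-h}^{n+h}\frac{\dd w}{\sqrt{|s-w|}}\le\frac{Ch}{\sqrt{s|s-n|}} .
\]
In the last step, if $h\le|s-n|/2$ the integrand is at most $\sqrt{2/|s-n|}$, and otherwise the integral is at most $4\sqrt h\le4h\sqrt{2/|s-n|}$. The choice $h=(s|s-n|)^{1/4}$ proves \eqref{bessel}.

For $n\ge1$, \eqref{bessel} and scaling give
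\[
\int_\bbR|b_n(s)|^3\,\dd s\le Cn^{-1/2}\int_0^\infty\big(s|s-1|\big)^{-3/4}\dd s\le Cn^{-1/2}.
\]
For $n=0$ the integral is finite, since $|b_0(s)|\le\min(1,C|s|^{-1/2})$. By H\"older's inequality,
\[
K(x):=\int_\bbR\prod_{j=1}^3|b_{x_j}(s)|\,\dd s\le C\prod_{j=1}^3(1+|x_j|)^{-1/6},
\]
and hence $K\in\ell^7(\bbZ^3)$.

Finally, for real $u$,
\[
\frac1{|u|+\eps}=\frac1{|u|+1}+\int_\eps^1\frac{\dd\rho}{(|u|+\rho)^2}\le1+\int_\eps^1\frac{\dd\rho}{u^2+\rho^2}=1+\int_\eps^1\frac{\dd\rho}{2\rho}\int_\bbR e^{-\rho|s|-isu}\,\dd s .
\]
Apply this with $H_0-E$ in place of $u$. For finitely supported $f$, Young's convolution inequality gives
\[
\|S_Ef\|_2^2\le\|f\|_2^2+\tfrac12|\log\eps|\sum_{x,y}|f(x)|K(x-y)|f(y)|\le\big(1+\tfrac12|\log\eps|\,\|K\|_7\big)\|f\|_{14/13}^2 .
\]
This bounds $\|S_E\|_{14/13\to2}$, which equals $\|S_E\|_{2\to14}$ by duality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} P.~W. Anderson, \emph{Absence of diffusion in certain random lattices}, Phys. Rev. \textbf{109} (1958), 1492--1505.

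\bibitem{bdh_tail} A.~Black, R.~Drogin and F.~Hern\'andez, \emph{Tail bounds for the Dyson series of random Schr\"odinger equations}, arXiv:2502.02566 (2025).

\bibitem{bdh_self} A.~Black, R.~Drogin and F.~Hern\'andez, \emph{Self-consistent equations and quantum diffusion for the Anderson model}, arXiv:2506.06468 (2025).

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{bourgain} J.~Bourgain, \emph{On random Schr\"odinger operators on $\bbZ^2$}, Discrete Contin. Dyn. Syst. \textbf{8} (2002), 1--15.

\bibitem{butz} M.~Butz, \emph{Dynamical self-averaging for a lattice Schr\"odinger equation with weak random potential}, arXiv:1312.6979 (2013).

\bibitem{chen_rs} T.~Chen, \emph{Localization lengths and Boltzmann limit for the Anderson model at small disorders in dimension 3}, J. Stat. Phys. \textbf{120} (2005), 279--337.

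\bibitem{chen_lp} T.~Chen, \emph{Convergence in higher mean of a random Schr\"odinger to a linear Boltzmann evolution}, Comm. Math. Phys. \textbf{267} (2006), 355--392.

\bibitem{ychen} Y.~Chen, \emph{Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions}, arXiv:2608.25458 (2026).

\bibitem{erdyau} L.~Erd\H{o}s and H.-T. Yau, \emph{Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{53} (2000), 667--735.

\bibitem{hernandez} F.~Hern\'andez, \emph{Lecture notes on quantum diffusion and random matrix theory}, arXiv:2511.04380 (2025).

\bibitem{kato} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{km} E.~Korotyaev and J.~S. M{\o}ller, \emph{Weighted estimates for the Laplacian on the cubic lattice}, Ark. Mat. \textbf{57} (2019), 397--428.

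\bibitem{lpp} F.~Lust-Piquard and G.~Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

\bibitem{vanhandel} R.~van Handel, \emph{Structured random matrices}, in: Convexity and Concentration, IMA Vol. Math. Appl. \textbf{161}, Springer, 2017, 107--156.

\end{thebibliography}

\end{document}
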